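\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\om}{\omega}
\newcommand{\ee}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\D}{\Delta}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

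\title{Okounkov bodies and flats in spaces of K\"ahler potentials and graded norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reboulet and Witt Nystr\"om asked whether the bounded convex functions on an Okounkov body of a polarized manifold $(X,L)$ embed isometrically into the space of graded norms, or of positive metrics, on $L$. We show that in general they do not, already for $(\PP^{3},\mathcal{O}(1))$. Here an embedding is required to preserve the distances $d_{1}$ and $d_{2}$.

If the convex functions on a convex body $\D\subset\R^{n}$ embed into the space of finite energy potentials, or of geodesic rays, of a compact K\"ahler $n$-fold $X$, we prove that $\D$ is a polytope with at most $n+h^{1,1}(X)$ facets. For graded norms, we determine exactly which bodies occur, in terms of effective divisors on $X$.
\end{abstract}

\maketitle

\tableofcontents

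\section{Introduction}\label{sec: intro}

Let $(X,\om)$ be a compact connected K\"ahler manifold of dimension $n\geq 2$. With the Riemannian structure of \cite{Mab87}, \cite{Sem92} and \cite{Don99}, the space of K\"ahler potentials is formally a symmetric space of nonpositive curvature. In \cite{Che00}, Chen showed that the path length distance is a metric. In \cite{Dar17} and \cite{Dar15}, Darvas identified the completions for this metric and its $L^{p}$ analogs with the finite energy spaces $(\E^{p},d_{p})$. The geometry at infinity is described by the space $(\cR^{p},d_{p}^{c})$ of geodesic rays, studied by Darvas--Lu \cite{DL20}. When $\om\in c_{1}(L)$ for an ample line bundle $L$, its algebraic counterpart is the space $(\cN(L),d_{p})$ of bounded graded norms, or filtrations, on the section ring of $L$ \cite{BJ25}, \cite{Fin25}.

A symmetric space is understood through its flats, and flats in the spaces above have been sought since \cite{Don99} and \cite{Cod19}. The model is a toric manifold, where the Legendre transform turns invariant potentials into convex functions on the moment polytope, and $d_{p}$ into the $L^{p}$ distance. For a convex body $\D\subset\R^{n}$, let $\Conv(\D)$ be the cone of bounded convex functions on $\D$. We write $\|\cdot\|_{p}$ for the $L^{p}$ norm of the normalized Lebesgue measure on $\D$.

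\begin{mydef}
A \emph{$\D$-flat} in $\E^{2}$, $\cR^{2}$ or $\cN(L)$ is a map $\iota$ from $\Conv(\D)$ to this space such that, for $p=1$ and $p=2$, the $L^{p}$-type distance between $\iota(f)$ and $\iota(g)$ equals $\|f-g\|_{p}$.
\end{mydef}

On a general polarized manifold, the substitute for the moment polytope is the Okounkov body \cite{LM09}. In \cite{RbWN25}, Reboulet--Witt Nystr\"om constructed infinite dimensional flats made of decreasing convex functions. In \cite{DM26}, Darvas--McCleerey constructed $n$-dimensional flats from $n+1$ sections with no common zero. Recently, Reboulet \cite{Reb26} constructed a $\D$-flat in $\cN(L)$ whenever $L$ is the pullback, by a finite map, of a toric line bundle with polytope $\D$. His embedding is isometric for all $p$ at once. In the introduction to that paper he records the following problem, which was also suggested by Witt Nystr\"om in its Archimedean form: \emph{embed the bounded convex functions on the Okounkov body of $(X,L)$ isometrically into $\cN(L)$.} He notes that the natural candidate, built from Chebyshev sections, is not submultiplicative.

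We show that there is a cohomological obstruction to every construction.

\begin{thm}\label{thm: main}
Let $\D\subset\R^{n}$ be a convex body. If $\E^{2}$ or $\cR^{2}$ contains a $\D$-flat, then $\D$ is a polytope with at most $n+h^{1,1}(X)$ facets.
\end{thm}

Every toric K\"ahler manifold attains this bound. For graded norms we obtain a complete answer. If $F$ is a facet of a polytope $\D$, we fix an affine function $\ell_{F}$ that vanishes on $F$ and is positive on $\Int\D$.

\begin{thm}\label{thm: norms}
Let $L$ be an ample line bundle on $X$, and let $\D\subset\R^{n}$ be a convex body. Then $\cN(L)$ contains a $\D$-flat if and only if $\D$ is a polytope and there are effective $\R$-divisors $D_{F}$ on $X$, indexed by the facets of $\D$, such that
\begin{enumerate}
\item[(i)] $\sum_{F}\ell_{F}(y)D_{F}$ is numerically equivalent to $L$ for every $y\in\D$;
\item[(ii)] $\Supp D_{F_{1}}\cap\dots\cap\Supp D_{F_{k}}=\emptyset$ whenever $F_{1}\cap\dots\cap F_{k}=\emptyset$.
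\end{enumerate}
In this case $\D$ has at most $n+\rho(X)$ facets, where $\rho(X)$ is the Picard number. Moreover, $\Conv(\D)$ then embeds into $\cN(L)$, and into the bounded positive metrics on $L$, isometrically for all $p\in[1,\infty)$ at once.
\end{thm}

This settles the problem of Reboulet and Witt Nystr\"om in the negative.

\begin{cor}\label{cor: okounkov}
Let $(X,L)$ be $(\PP^{3},\mathcal{O}(1))$, or the blow-up of $\PP^{2}$ at a point with its anticanonical bundle. There is an admissible flag on $X$ whose Okounkov body $\D$ admits no $\D$-flat in $\cN(L)$, $\E^{2}$ or $\cR^{2}$.

For any polarized manifold with $\rho(X)=1$, the space $\cN(L)$ contains a $\D$-flat if and only if $\D$ is a simplex.
\end{cor}

We do not assume that a flat respects the order or the addition of constants, since we deduce this from the metric hypothesis. Both exponents are used in that step, and we make no claim about maps that are isometric for only one value of $p$.

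\subsection{A B\'ezout type inequality}
We describe the proof of Theorem~\ref{thm: main}. Busemann convexity moves a flat into the space of rays. There the Ross--Witt Nystr\"om correspondence attaches a model potential $\phi_{K}$ to each convex body $K\subset\D$, and we prove that the mixed Monge--Amp\`ere masses of these potentials are mixed volumes. The cohomology class $b(K)$ of the non-pluripolar part of $\om+dd^{c}\phi_{K}$ is Minkowski linear in $K$. With suitable normalizations it satisfies
\[
V(K,M,\D[n-2])\leq b(K)\cdot b(M)\cdot\{\om\}^{n-2},
\]
with equality for $K=\D$. When $h^{1,1}(X)=1$, this inequality and its companion \eqref{eq: bezout general} are the B\'ezout inequalities for mixed volumes studied by Saroglou--Soprunov--Zvavitch \cite{SSZ16}, \cite{SSZ19}, who used them to characterize simplices. The idea of testing such inequalities on small displacements of the facets is theirs.

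\subsection*{Organization}
Section~\ref{sec: prelim} collects the known results that we use. In Section~\ref{sec: normal}, we put a flat in normal form. In Section~\ref{sec: model}, we construct the potentials $\phi_{K}$. Theorem~\ref{thm: main} is proved in Section~\ref{sec: bezout}. Theorem~\ref{thm: norms} and Corollary~\ref{cor: okounkov} are proved in Section~\ref{sec: norms}.

\section{Preliminaries}\label{sec: prelim}

\subsection{Non-pluripolar masses}
We put $dd^{c}=i\partial\bar\partial/2\pi$, $\om_{u}=\om+dd^{c}u$ and $V_{\om}=\int_{X}\om^{n}$. All intersection numbers of cohomology classes are divided by $V_{\om}$, so that $\{\om\}^{n}=1$.

The non-pluripolar product $\langle T_{1}\wedge\dots\wedge T_{k}\rangle$ of closed positive $(1,1)$-currents is a closed positive current. It is symmetric and multilinear in the $T_{j}$, and it puts no mass on pluripolar sets \cite{BEGZ10}. For $u\in\PSH(X,\om)$ we have $\langle\om_{u}\rangle=\mathbf{1}_{\{u>-\infty\}}\om_{u}$. We set
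\[
m(T_{1},\dots,T_{n})=V_{\om}^{-1}\int_{X}\langle T_{1}\wedge\dots\wedge T_{n}\rangle,\qquad m(u)=m(\om_{u},\dots,\om_{u}),\qquad m(-\infty)=0.
\]

Let $P(u,v)$ be the largest $\om$-psh function below $u$ and $v$, and let $P[u]=(\lim_{C\to\infty}P(u+C,0))^{*}$. The operator $P[\cdot]$ is increasing, and $u\leq P[u]$ if $u\leq0$. We call $u$ a \emph{model potential} if $P[u]=u$. We need the following theorems of Witt Nystr\"om and Darvas--Di Nezza--Lu.

\begin{enumerate}
\item[(P1)] The mass $m(T_{1},\dots,T_{n})$ does not decrease when each $T_{j}$ is replaced by a less singular closed positive current in the same class \cite{WN19}, \cite{DDL18b}.
\item[(P2)] Replacing an entry $\om_{u}$ by $\om_{P[u]}$ does not change $m(T_{1},\dots,T_{n})$ \cite{DDL18b}. Also, $u$ and $P[u]$ have the same Lelong numbers \cite{DDL18a}.
\item[(P3)] If $m(u)>0$, then $P[u]$ is a model potential. If in addition $u\leq v$ and $m(u)=m(v)$, then $P[u]=P[v]$ \cite{DDL18b}.
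\item[(P4)] The function $m^{1/n}$ is concave on $\PSH(X,\om)$. This follows from the inequality $m(\om_{u_{1}},\dots,\om_{u_{n}})^{n}\geq\prod_{j}m(u_{j})$ of \cite{DDL21a}.
\item[(P5)] If $P(u,v)\not\equiv-\infty$, then $m(u)+m(v)\leq m(\max(u,v))+m(P(u,v))$ \cite{DDL21b}.
\end{enumerate}

\subsection{The metrics $d_{p}$}
We normalize $d_{p}$ by the probability measures $V_{\om}^{-1}\om_{u}^{n}$. Then $d_{1}\leq d_{2}$ and $d_{p}(u,v)\leq\sup_{X}|u-v|$. The following facts are from \cite{Dar15} and \cite{Dar17}. The space $(\E^{2},d_{2})$ is a complete CAT(0) space, and its geodesics are the weak geodesics, that is, the upper envelopes of subgeodesics. Convergence for $d_{1}$ implies convergence in $L^{1}(X)$. The Monge--Amp\`ere energy $I$, with $I(0)=0$ and $I(u+c)=I(u)+c$, is strictly increasing and is affine along weak geodesics. Finally,
\begin{equation}\label{eq: d1}
d_{1}(u,v)=I(u)+I(v)-2I(P(u,v)).
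\end{equation}

For bounded $u,v\in\PSH(X,\om)$ there is a compactly supported probability measure $\sigma_{u,v}$ on $\R$, with mean $I(v)-I(u)$, such that
\begin{equation}\label{eq: spectral}
d_{p}(u+c,v)^{p}=\int_{\R}|\tau-c|^{p}\,d\sigma_{u,v}(\tau)\qquad(c\in\R,\ p\geq1).
\end{equation}
For K\"ahler potentials, $\sigma_{u,v}$ is the law of the initial velocity of the geodesic from $u$ to $v$. In general we take decreasing smooth approximations and a weak limit of these measures, whose supports are uniformly bounded. Expanding the square and using density, we get
\begin{equation}\label{eq: split}
d_{2}(u+c,v)^{2}=d_{2}(u,v)^{2}+2c\,(I(u)-I(v))+c^{2}\qquad(u,v\in\E^{2}).
\end{equation}

For two weak geodesics $u_{t}$ and $v_{t}$, the function $t\mapsto d_{p}(u_{t},v_{t})$ is convex. We need this \emph{Busemann convexity} for $p=2$, where it follows from the CAT(0) property, and for $p=1$, where it is \cite[Proposition 5.1]{BDL17}.

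\subsection{Geodesic rays}
Let $\cR^{p}$ be the space of weak geodesic rays $r=\{r_{t}\}_{t\geq0}$ in $\E^{p}$ with $r_{0}=0$. The increasing limit
\[
d_{p}^{c}(r,r')=\lim_{t\to\infty}\frac{d_{p}(r_{t},r'_{t})}{t}
\]
is a complete metric on $\cR^{p}$ \cite{DL20}. We write $\underline{c}$ for the ray $t\mapsto ct$, and $\la\cdot r$ for the ray $t\mapsto r_{\la t}$. The space $\cR^{2}$ is the Euclidean cone over the boundary at infinity of $\E^{2}$, with its angular metric. Hence it is CAT(0) \cite[II.9.8, II.9.13, II.3.14]{BH99}.

The Legendre transform of a ray is $\hat r_{\tau}=\inf_{t\geq0}(r_{t}-t\tau)$. It is concave in $\tau$, and each $\hat r_{\tau}$ is a model potential or $-\infty$ \cite{RWN14}, \cite{DX22}. Let $\sigma_{r}$ be the law of $\dot r_{0}$ with respect to $V_{\om}^{-1}\om^{n}$. We use the following formulas in the form established by Gupta.

\begin{thm}[{\cite[Section 6]{Gup24}, \cite{Gup25}}]\label{thm: moments}
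For $r\in\cR^{p}$ and $\tau,c\in\R$,
\[
\sigma_{r}([\tau,\infty))=m(\hat r_{\tau})\qquad\text{and}\qquad d_{p}^{c}(r,\underline{c})^{p}=\int_{\R}|s-c|^{p}\,d\sigma_{r}(s).
\]
\end{thm}

The second formula is the identity $d_{p}(0,r_{1})^{p}=V_{\om}^{-1}\int_{X}|\dot r_{0}|^{p}\om^{n}$, applied to the ray $r_{t}-ct$. By (P1) and (P4), the function $\tau\mapsto m(\hat r_{\tau})^{1/n}$ is concave on the interval where it is positive. So it is continuous in the interior of that interval, which gives
\begin{equation}\label{eq: no atom}
\sigma_{r}((\tau,\infty))>0\quad\Longrightarrow\quad\sigma_{r}(\{\tau\})=0.
\end{equation}

\subsection{Graded norms}
Suppose that $\om=c_{1}(L,h)$. A \emph{bounded graded norm} $\chi\in\cN(L)$ assigns a real number to each nonzero $s\in H^{0}(X,kL)$. It is unchanged when $s$ is multiplied by a nonzero scalar, and it satisfies
\[
\chi(s+s')\geq\min(\chi(s),\chi(s')),\qquad\chi(ss')\geq\chi(s)+\chi(s'),\qquad|\chi(s)|\leq Ck.
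\]
Two norms have a common orthogonal basis $(s_{j})_{j\leq N_{k}}$ in each degree. The pseudometric $d_{p}$ is given by \cite{CM15}, \cite{BJ25}
\[
d_{p}(\chi,\chi')^{p}=\lim_{k\to\infty}\frac{1}{N_{k}}\sum_{j}\Big|\frac{\chi(s_{j})-\chi'(s_{j})}{k}\Big|^{p}.
\]

An ample test configuration determines both a norm and a geodesic ray \cite{PS07}. We need the following results.

\begin{enumerate}
\item[(N1)] For two ample test configurations, the $d_{p}$ distance between their norms equals the $d_{p}^{c}$ distance between their rays \cite{Fin25}. Such norms are dense in $(\cN(L),d_{p})$ \cite{BJ25}. By completeness, we get a map $\cN(L)\to\cR^{2}$ that preserves distances for $p=1,2$.
\item[(N2)] A ray $r$ lies in the $d_{1}^{c}$-closure of the rays of test configurations if and only if every $\hat r_{\tau}\not\equiv-\infty$ is $\cI$-model \cite{DX22}. Here $u$ is \emph{$\cI$-model} if it is the largest $\om$-psh function $v\leq0$ whose multiplier ideals satisfy $\cI(cv)\subset\cI(cu)$ for all $c>0$.
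\item[(N3)] The mixed masses of $\cI$-model potentials of positive mass are the intersection numbers of the associated nef b-divisors \cite{Xia24}. We only need the following case, in which $E$ runs over the prime divisors of $X$ and $\nu(u,E)$ is the generic Lelong number:
\[
m(\om_{u},\om,\dots,\om)=\Big(\{\om\}-\sum_{E}\nu(u,E)\{E\}\Big)\cdot\{\om\}^{n-1}.
\]
\end{enumerate}

A family $u=\{u_{t}\}_{t\geq0}$ of functions on $X$ with $|u_{t}|\leq C(1+t)$ defines a norm $\chi[u]\in\cN(L)$ by
\[
\chi[u](s)=\sup\{\la:\ \log|s|^{2}_{h^{k}}+\la t-ku_{t}\text{ is bounded above on }X\times[0,\infty)\}.
\]
If $|u_{t}-u'_{t}|\leq\delta t+C$, then $|\chi[u]-\chi[u']|\leq k\delta$ in degree $k$, so $d_{p}(\chi[u],\chi[u'])\leq\delta$. The description of test configurations by flag ideals gives the following \cite{BHJ17}, \cite{BBJ21}.

\begin{enumerate}
\item[(N4)] Let $s_{1},\dots,s_{N}\in H^{0}(X,kL)$ have no common zero, let $\la_{j}\in\mathbb{Z}$, and put $u_{t}=k^{-1}\max_{j}(\log|s_{j}|^{2}_{h^{k}}+\la_{j}t)$. There is a normal ample test configuration whose ray differs from $u$ by a bounded function, and whose norm is $\lfloor\chi[u]\rfloor$ in sufficiently divisible degrees.
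\end{enumerate}

\subsection{Mixed volumes}
Our reference is \cite{Sch14}. A convex body is a compact convex set with nonempty interior. After a dilation, we always assume that $|\D|=1$. We write $h_{K}$ for the support function, $V(K_{1},\dots,K_{n})$ for the mixed volume, and $K[j]$ for $j$ copies of $K$. The surface area measure $S_{\D}$ is the finite measure on the unit sphere for which $V(K,\D[n-1])=\frac1n\int h_{K}\,dS_{\D}$.

We will use a consequence of Bol's description of equality in Minkowski's quadratic inequality.

\begin{thm}[{\cite[Theorem 7.6.19]{Sch14}, \cite{SvH22}}]\label{thm: bol}
Let $K$ and $\D$ be convex bodies, with $\D$ a polytope. If $V(K,\D[n-1])^{2}=V(K,K,\D[n-2])\,|\D|$, then there are $a>0$ and $y\in\R^{n}$ such that $h_{K}=h_{a\D+y}$ at all facet normals of $\D$.
\end{thm}

\section{Normalization of flats}\label{sec: normal}

We first move a flat into the space of rays and make it homogeneous. We then recover its order properties from the metrics.

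\begin{lem}\label{lem: homogeneous}
If $\E^{2}$, $\cR^{2}$ or $\cN(L)$ contains a $\D$-flat, then $\cR^{2}$ contains a $\D$-flat $f\mapsto r^{f}$ with $r^{\la f}=\la\cdot r^{f}$ for all $\la\geq0$. In the case of $\cN(L)$, all the Legendre transforms of the rays $r^{f}$ are $\cI$-model or $-\infty$.
\end{lem}

\begin{proof}
Let $\iota$ be a flat in $\E^{2}$. Then $t\mapsto\iota(tf)$ is a geodesic ray, so it stays at bounded $d_{2}$ distance from a ray starting at $0$ \cite[II.8.2]{BH99}. Since $d_{1}\leq d_{2}$, these rays form a $\D$-flat in $\cR^{2}$. A flat in $\cN(L)$ gives one in $\cR^{2}$ by (N1).

Now let $\iota$ be a flat in $\cR^{2}$, and let $0<s<s'$. The points $\iota(sf)$ and $\frac{s}{s'}\cdot\iota(s'f)$ lie at the same fraction of the geodesics that go to $\iota(s'f)$ from $\iota(0)$ and from $\underline{0}$, respectively. Convexity of the distance in $\cR^{2}$ gives
\[
d_{2}^{c}\big(\tfrac1s\cdot\iota(sf),\tfrac1{s'}\cdot\iota(s'f)\big)\leq\tfrac1s\,d_{2}^{c}(\iota(0),\underline{0}).
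\]
Thus $r^{f}=\lim_{s\to\infty}\frac1s\cdot\iota(sf)$ exists. It is homogeneous in $f$, and it is a $\D$-flat because each map $f\mapsto\frac1s\cdot\iota(sf)$ is one. The last assertion holds because the set of rays in (N2) is closed and invariant under scaling.
\end{proof}

Until the end of Section~\ref{sec: bezout}, we fix a homogeneous flat $f\mapsto r^{f}$.

\begin{lem}\label{lem: order}
Let $f,g\in\Conv(\D)$ and $c\in\R$.
\begin{enumerate}
\item The measure $\sigma_{r^{f}}$ is the law of $-f$, and $I(r^{f}_{t})=-t\int_{\D}f$.
\item We have $r_{t}^{f+c}=r_{t}^{f}-ct$.
\item If $f\leq g$, then $r_{t}^{f}\geq r_{t}^{g}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r$ be the image of one of the constants $\pm1$. It is at distance $1$ from $r^{0}=\underline{0}$ for both $p=1$ and $p=2$. By Theorem~\ref{thm: moments} and the equality case of the Cauchy--Schwarz inequality, $\sigma_{r}$ is supported in $\{-1,1\}$. By \eqref{eq: no atom} it is a Dirac mass, so $r=\underline{1}$ or $r=\underline{-1}$. The two constants have different images. Hence there is a sign $\epsilon$ such that $r^{c}=\underline{\epsilon c}$ for all $c$.

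Theorem~\ref{thm: moments} now gives
\[
\int_{\R}|s-c|\,d\sigma_{r^{f}}(s)=\int_{\D}|\epsilon f-c|\qquad\text{for all }c\in\R.
\]
Taking two distributional derivatives in $c$, we see that $\sigma_{r^{f}}$ is the law of $\epsilon f$. Suppose that $\epsilon=1$, and take $f=\max(\ell,0)$ with $\ell$ affine and changing sign on $\D$. Then $\sigma_{r^{f}}$ has an atom at $0$ and charges $(0,\infty)$, which contradicts \eqref{eq: no atom}. So $\epsilon=-1$. Comparing \eqref{eq: split} with Theorem~\ref{thm: moments} for $p=2$ shows that $I(r_{1}^{f})$ is the mean of $\sigma_{r^{f}}$. This proves (1).

By (1) and \eqref{eq: split}, the squared $d_{2}^{c}$ distance between the rays $r_{t}^{f+c}+ct$ and $r_{t}^{f}$ is $c^{2}-2c^{2}+c^{2}=0$. This proves (2).

If $f\leq g$, then
\[
d_{1}(r_{t}^{f},r_{t}^{g})\leq t\,d_{1}^{c}(r^{f},r^{g})=t\int_{\D}(g-f)=I(r_{t}^{f})-I(r_{t}^{g}).
\]
By \eqref{eq: d1}, this means that $I(P(r_{t}^{f},r_{t}^{g}))\geq I(r_{t}^{g})$. Therefore $P(r_{t}^{f},r_{t}^{g})=r_{t}^{g}$, which proves (3).
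\end{proof}

We set $\Phi(f)=\inf_{t\geq0}r^{f}_{t}$. This is a model potential or $-\infty$. By Lemma~\ref{lem: order} and Theorem~\ref{thm: moments}, the map $\Phi$ is decreasing, $c\mapsto\Phi(f+c)$ is concave, and
\begin{equation}\label{eq: mass of Phi}
m(\Phi(f))=|\{f\leq0\}|.
\end{equation}

\begin{lem}\label{lem: meet}
If $\psi\in\PSH(X,\om)$ satisfies $\psi\leq\Phi(f)$ and $\psi\leq\Phi(g)$, then $\psi\leq\Phi(\max(f,g))$.
\end{lem}

\begin{proof}
Let $r=r^{\max(f,g)}$ and $w_{t}=P(r_{t}^{f},r_{t}^{g})$, so that $w_{t}\geq r_{t}$. By \eqref{eq: d1},
\[
I(w_{t})=-\frac t2\int_{\D}(f+g+|f-g|)+o(t)=I(r_{t})+o(t).
\]
Hence $d_{1}(w_{t},r_{t})=o(t)$.

Let $[0,t]\ni s\mapsto w_{s}^{t}$ be the weak geodesic from $0$ to $w_{t}$. Both endpoints lie above $\psi$, and the constant path $\psi$ is a subgeodesic, so $w_{s}^{t}\geq\psi$. For fixed $s$, Busemann convexity gives
\[
d_{1}(w_{s}^{t},r_{s})\leq\frac st\,d_{1}(w_{t},r_{t})\longrightarrow0\qquad(t\to\infty).
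\]
Thus $r_{s}\geq\psi$ for every $s$.
\end{proof}

\section{Model potentials of convex bodies}\label{sec: model}

Let $\cK$ be the set of convex bodies contained in $\D$. For $K\in\cK$ we define
\[
\phi_{K}=\Phi(\dist(\cdot,K)).
\]
This is a model potential with $m(\phi_{K})=|K|>0$, and $\phi_{\D}=0$. In this section we compute the mixed masses of these potentials.

\begin{lem}\label{lem: lattice}
Let $K,K'\in\cK$, and let $f\in\Conv(\D)$.
\begin{enumerate}
\item If $K\subset\{f\leq0\}$, then $\phi_{K}\leq\Phi(f)$, with equality if $K=\{f\leq0\}$. In particular, $\phi_{K}$ is increasing in $K$.
\item If $K\cap K'\in\cK$, then $\phi_{K\cap K'}=P(\phi_{K},\phi_{K'})$.
\item If $K\cap K'$ and $K\cup K'$ both belong to $\cK$, then $\phi_{K\cup K'}=P[\max(\phi_{K},\phi_{K'})]$.
\end{enumerate}
\end{lem}

\begin{proof}
By (P3), two comparable model potentials with the same positive mass are equal. Let $g=\max(f,\dist(\cdot,K))$. Then $\{g\leq0\}=K$ and $\Phi(g)\leq\phi_{K}$. By \eqref{eq: mass of Phi}, we get $\phi_{K}=\Phi(g)\leq\Phi(f)$. If $K=\{f\leq0\}$, the two sides have the same mass, so they agree. This proves (1).

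Part (2) follows from (1) and Lemma~\ref{lem: meet}. For (3), we have $\max(\phi_{K},\phi_{K'})\leq\phi_{K\cup K'}$. On the other hand, (P5) and (2) give
\[
m(\max(\phi_{K},\phi_{K'}))\geq|K|+|K'|-|K\cap K'|=|K\cup K'|.
\]
We conclude by (P1) and (P3).
\end{proof}

We will apply (3) through the following \emph{bisection}. Suppose that the coordinate $y_{j}$ ranges over $[a,a+3l]$ on $Q\in\cK$. Then
\[
Q^{-}=Q\cap\{y_{j}\leq a+2l\}\qquad\text{and}\qquad Q^{+}=Q\cap\{y_{j}\geq a+l\}
\]
satisfy $\phi_{Q}=P[\max(\phi_{Q^{-}},\phi_{Q^{+}})]$. If we repeatedly keep one of the two pieces, cycling through the coordinates, we obtain a nested sequence in $\cK$ that shrinks to a point of $Q$.

\begin{lem}\label{lem: minkowski}
Let $K_{0},K_{1}\in\cK$, let $0<s<1$, and put $K_{s}=(1-s)K_{0}+sK_{1}$. Then
\[
P[(1-s)\phi_{K_{0}}+s\phi_{K_{1}}]=\phi_{K_{s}}.
\]
\end{lem}

\begin{proof}
Put $u=(1-s)\phi_{K_{0}}+s\phi_{K_{1}}$. We first show that $u\leq\phi_{K_{s}}$. For $\xi\in\R^{n}$, Lemma~\ref{lem: lattice} gives $\phi_{K_{i}}\leq\Phi(\langle\xi,\cdot\rangle-h_{K_{i}}(\xi))$. By concavity of $\Phi$ in the constant term,
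\[
u\leq\Phi(\langle\xi,\cdot\rangle-h_{K_{s}}(\xi)).
\]
By Lemma~\ref{lem: meet}, it follows that $u\leq\phi_{Q}$ whenever $Q$ is the intersection of $\D$ with finitely many supporting half-spaces of $K_{s}$. Thus $v=\max(u,\phi_{K_{s}})$ satisfies $m(v)\leq|Q|$. As $|Q|$ can be arbitrarily close to $|K_{s}|$, we get $m(v)=m(\phi_{K_{s}})$. By (P3), $u\leq v\leq P[v]=\phi_{K_{s}}$.

By (P3), it remains to show that $m(u)\geq|K_{s}|$. If $K_{0}$ and $K_{1}$ are balls of the same radius, this follows from (P4). So the lemma holds in that case.

In general, let $\psi=P[u]$, which is a model potential. An interior point $y$ of $K_{s}$ can be written as $(1-s)y_{0}+sy_{1}$ with $y_{i}\in\Int K_{i}$. Applying the case of balls, we find that for small $\ee$,
\begin{equation}\label{eq: local}
\phi_{B(y,\ee)}=P[(1-s)\phi_{B(y_{0},\ee)}+s\phi_{B(y_{1},\ee)}]\leq\psi.
\end{equation}
Let $Q\subset\Int K_{s}$ be a convex body. If both $\phi_{Q^{\pm}}\leq\psi$, then $\phi_{Q}\leq P[\psi]=\psi$. So if $\phi_{Q}\not\leq\psi$, bisection yields bodies $Q_{j}$ shrinking to a point $y\in\Int K_{s}$, with $\phi_{Q_{j}}\not\leq\psi$. This contradicts \eqref{eq: local}. Therefore $m(u)=m(\psi)\geq|Q|$, and we let $Q$ increase to $\Int K_{s}$.
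\end{proof}

\begin{thm}\label{thm: mixed}
For $K_{1},\dots,K_{n}\in\cK$,
\[
m(\om_{\phi_{K_{1}}},\dots,\om_{\phi_{K_{n}}})=V(K_{1},\dots,K_{n}).
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem: minkowski} and (P2), the left side is affine in each $K_{i}$ with respect to Minkowski convex combinations. The same is true of the right side. Both are symmetric, and they agree when all the $K_{i}$ are equal. Evaluating them with all entries equal to $\sum s_{i}K_{i}$, where $s_{i}\geq0$ and $\sum s_{i}=1$, we obtain two homogeneous polynomials in $(s_{i})$ that agree on the simplex. We compare the coefficients of $s_{1}\cdots s_{n}$.
\end{proof}

\section{The B\'ezout type inequality}\label{sec: bezout}

\subsection{The cohomology class of a convex body}
For $u\in\PSH(X,\om)$, let $\beta(u)\in H^{1,1}(X,\R)$ be the class of the current $\langle\om_{u}\rangle$.

\begin{lem}\label{lem: bezout currents}
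Let $u,u_{2},\dots,u_{n}\in\PSH(X,\om)$, and let $R=\langle\om_{u_{2}}\wedge\dots\wedge\om_{u_{n}}\rangle$. Then
\[
m(\om_{u},\om_{u_{2}},\dots,\om_{u_{n}})\leq\beta(u)\cdot\{R\},
\]
with equality if $u=0$.
\end{lem}

\begin{proof}
The equality for $u=0$ is clear. In general, write $\om_{u}=S+D$ with $S=\langle\om_{u}\rangle$. The closed positive current $D$ is carried by $\{u=-\infty\}$, so $\langle D\rangle=0$. By (P1),
\[
m(D,\om_{u_{2}},\dots,\om_{u_{n}})\leq m(D,\om,\dots,\om)=0.
\]
Choose a smooth form $\theta\in\beta(u)$ and a constant $C>0$ such that $\eta=C\om-\theta$ is K\"ahler. The current $S+\eta$ is cohomologous to the smooth form $C\om$. By (P1) again,
\[
m(S,\om_{u_{2}},\dots,\om_{u_{n}})+\{\eta\}\cdot\{R\}=m(S+\eta,\om_{u_{2}},\dots,\om_{u_{n}})\leq C\{\om\}\cdot\{R\}.
\]
The lemma follows on subtracting $\{\eta\}\cdot\{R\}$.
\end{proof}

For $K\in\cK$ we set $b(K)=\beta(\phi_{K})$. In particular $b(\D)=\{\om\}$. We fix a norm on $H^{1,1}(X,\R)$, and we let $q(\alpha,\alpha')=\alpha\cdot\alpha'\cdot\{\om\}^{n-2}$. This form is nondegenerate by the hard Lefschetz theorem.

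\begin{lem}\label{lem: b}
The map $b$ extends to all convex bodies in $\R^{n}$ as a translation invariant, positively homogeneous and Minkowski additive map. There is a constant $C$ such that
\begin{equation}\label{eq: lipschitz}
\|b(K)-b(K')\|\leq C\int|h_{K}-h_{K'}|\,dS_{\D}.
\end{equation}
\end{lem}

\begin{proof}
For a K\"ahler form $\eta$ we have
\[
q(b(K),\{\eta\})=m(\om_{\phi_{K}},\eta,\om,\dots,\om).
\]
The right side is nonnegative. It is increasing in $K$ by (P1), and it is affine in $K$ by Lemma~\ref{lem: minkowski} and (P2). K\"ahler classes span $H^{1,1}(X,\R)$, so $b$ is affine on $\cK$.

Suppose that a class $\gamma$ pairs nonnegatively with all K\"ahler classes. Testing it against $\{\om\}\pm\alpha$ for small $\alpha$ gives $\|\gamma\|\leq Cq(\gamma,\{\om\})$. By Theorem~\ref{thm: mixed}, $q(b(K),\{\om\})=V(K,\D[n-1])$. So for $K\subset K'$ in $\cK$,
\begin{equation}\label{eq: nested}
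\|b(K)\|\leq CV(K,\D[n-1]),\qquad\|b(K')-b(K)\|\leq C\int(h_{K'}-h_{K})\,dS_{\D}.
\end{equation}

Let $y\in\Int\D$ and $0<s<1$. We apply affineness to $(1-s)B(y,\ee)+sK$ and let $\ee\to0$. By \eqref{eq: nested}, we obtain
\[
b((1-s)y+sK)=s\,b(K).
\]
Now suppose that $K$ and $K'=\la K+a$ both lie in $\cK$, where $\la>0$. For small $s$ we have $(1-s)y+sK'=(1-s\la)y'+s\la K$ with $y'\in\Int\D$. Hence $b(K')=\la b(K)$.

Every convex body is homothetic to a member of $\cK$, so this gives the required extension. The second inequality in \eqref{eq: nested} extends to all nested pairs of bodies by scaling. Comparing $K$ and $K'$ with the convex hull of $K\cup K'$, whose support function is $\max(h_{K},h_{K'})$, gives \eqref{eq: lipschitz}.
\end{proof}

For $M\in\cK$, let $R_{M}=\langle\om_{\phi_{M}}^{n-1}\rangle$. Combining Theorem~\ref{thm: mixed} with Lemma~\ref{lem: bezout currents}, and then scaling, we obtain for every convex body $K$
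\begin{equation}\label{eq: bezout general}
V(K,M[n-1])\leq b(K)\cdot\{R_{M}\}.
\end{equation}
In the same way, taking $u_{3}=\dots=u_{n}=0$, we obtain for all convex bodies $K$ and $M$
\begin{equation}\label{eq: bezout}
V(K,M,\D[n-2])\leq q(b(K),b(M)).
\end{equation}
Both are equalities when $K=\D$.

\subsection{The bound on the number of facets}

\begin{lem}\label{lem: polytope}
The body $\D$ is a polytope.
\end{lem}

\begin{proof}
The positive currents $R_{M}$ satisfy $\{\om\}\cdot\{R_{M}\}\leq1$, so their classes form a bounded set. Let $K\supset\D$. Subtracting the equality for $\D$ from \eqref{eq: bezout general} and using \eqref{eq: lipschitz}, we get
\[
V(K,M[n-1])-V(\D,M[n-1])\leq C\int(h_{K}-h_{\D})\,dS_{\D},
\]
with $C$ independent of $K$ and $M$. By continuity, this holds for every compact convex set $M\subset\D$.

Fix a ball in $\D$. For a unit vector $\xi$, let $M$ be its equatorial disc orthogonal to $\xi$. Then $V(K,M[n-1])$ is a fixed positive multiple of $h_{K}(\xi)+h_{K}(-\xi)$. Hence, with a new constant $C$,
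\begin{equation}\label{eq: sup}
h_{K}(\xi)-h_{\D}(\xi)\leq C\int(h_{K}-h_{\D})\,dS_{\D}\qquad(K\supset\D,\ |\xi|=1).
\end{equation}

Let $y\in\partial\D$ be a regular point, meaning that it has a unique outer unit normal $\xi$. Let $K_{t}$ be the convex hull of $\D$ and $y+t\xi$. On the unit sphere,
\[
\frac{h_{K_{t}}(\zeta)-h_{\D}(\zeta)}{t}=\max\Big(0,\ \langle\xi,\zeta\rangle-\frac{h_{\D}(\zeta)-\langle y,\zeta\rangle}{t}\Big).
\]
As $t\searrow0$, these functions decrease to the indicator function of $\{\xi\}$. So \eqref{eq: sup} gives $S_{\D}(\{\xi\})\geq1/C$. Since $S_{\D}$ is finite, only finitely many vectors $\xi$ occur. Regular points are dense in $\partial\D$, so $\partial\D$ is covered by finitely many supporting hyperplanes.
\end{proof}

\begin{thm}\label{thm: facets}
If $b$ takes its values in a linear subspace $W\subset H^{1,1}(X,\R)$, then $\D$ has at most $n+\dim W$ facets.
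\end{thm}

\begin{proof}
Let $\xi_{1},\dots,\xi_{N}$ be the outer unit normals of the facets. For $z$ in a small ball around $0$ in $\R^{N}$, put
\[
K_{z}=\{y:\ \langle\xi_{i},y\rangle\leq h_{\D}(\xi_{i})+z_{i},\ 1\leq i\leq N\}.
\]
Let $\Sigma$ be the set of unit vectors $\xi$ for which the face $\D^{\xi}$ exposed by $\xi$ has dimension at least $n-2$.

A relative interior point of a face of dimension $n-2$ lies on exactly two facets, say those with normals $\xi_{i}$ and $\xi_{j}$. For small $z$ it can be moved to a point of $K_{z}$ at which the same two constraints are equalities. Therefore
\[
h_{K_{z}}(a\xi_{i}+a'\xi_{j})=h_{\D}(a\xi_{i}+a'\xi_{j})+az_{i}+a'z_{j}\qquad(a,a'\geq0).
\]
These cones cover $\Sigma$, so $h_{K_{z}}|_{\Sigma}$ is an affine function of $z$.

By \eqref{eq: lipschitz}, $b(K)$ depends only on the numbers $h_{K}(\xi_{i})$. These numbers are the same for $K_{(1-s)z+sz'}$ and for $(1-s)K_{z}+sK_{z'}$. Hence
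\[
b(K_{z})=\{\om\}+\delta(z)
\]
for a linear map $\delta:\R^{N}\to W$.

For an $n$-dimensional polytope $M$, we have the finite sum
\[
V(K_{z},M,\D[n-2])=\frac1n\sum_{\xi}h_{K_{z}}(\xi)\,V_{n-1}(M^{\xi},\D^{\xi}[n-2]),
\]
and only vectors $\xi\in\Sigma$ contribute to it. So the function
\[
z\mapsto q(b(K_{z}),b(M))-V(K_{z},M,\D[n-2])
\]
is affine on our ball, which does not depend on $M$. By \eqref{eq: bezout}, it is nonnegative and vanishes at the center. Hence it vanishes identically.

Now suppose that $\delta(z)=0$. Taking $M=K_{z}$ and $M=\D$, we get
\[
V(K_{z},K_{z},\D[n-2])=V(K_{z},\D[n-1])=1=|\D|.
\]
By Theorem~\ref{thm: bol}, there are $a$ and $y$ with $h_{\D}(\xi_{i})+z_{i}=ah_{\D}(\xi_{i})+\langle\xi_{i},y\rangle$ for all $i$. Integrating against $S_{\D}$ gives $a=1$, so $z_{i}=\langle\xi_{i},y\rangle$. Thus $\dim\ker\delta\leq n$, and $N\leq n+\dim W$.
\end{proof}

Lemma~\ref{lem: homogeneous}, Lemma~\ref{lem: polytope} and Theorem~\ref{thm: facets} together prove Theorem~\ref{thm: main}.

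\section{Flats of graded norms}\label{sec: norms}

In this section $L$ is ample and $\om=c_{1}(L,h)$. We prove the two implications of Theorem~\ref{thm: norms} and then turn to Okounkov bodies.

\subsection{From flats to divisors}
Suppose that $\cN(L)$ contains a $\D$-flat. By Lemma~\ref{lem: homogeneous}, the previous sections apply, and the potentials $\phi_{K}$ are $\cI$-model. In particular, $\D$ is a polytope.

\begin{lem}\label{lem: lelong}
Let $Z$ be a point or a prime divisor of $X$. There is an affine function $a_{Z}$ on $\D$ such that $\nu(\phi_{K},Z)=\min_{K}a_{Z}$ for all $K\in\cK$. In particular, $\min_{\D}a_{Z}=0$.
\end{lem}

\begin{proof}
The function $\nu(K)=\nu(\phi_{K},Z)$ is bounded and decreasing in $K$. It is affine in $K$ by Lemma~\ref{lem: minkowski} and (P2). So
\[
a_{Z}(y)=\lim_{\ee\to0}\nu(B(y,\ee))
\]
is an affine function on $\Int\D$, and it extends to $\D$. By monotonicity, $\nu(K)\leq\min_{K}a_{Z}$.

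Assume first that $K\subset\Int\D$. The Lelong number of a maximum is the minimum of the Lelong numbers, so $\nu(Q)=\min(\nu(Q^{-}),\nu(Q^{+}))$ in each bisection. We thus find bodies $Q_{j}$ shrinking to a point $y\in K$, with $\nu(Q_{j})=\nu(K)$. Every ball around $y$ contains some $Q_{j}$, so $a_{Z}(y)\leq\nu(K)$.

For general $K$, we apply this to $\frac12(K+B)$ and to $B$, where $B\subset\Int\D$ is a ball. The claim follows because both sides are affine in $K$.
\end{proof}

\begin{thm}\label{thm: necessity}
The polytope $\D$ has at most $n+\rho(X)$ facets, and there are effective $\R$-divisors $D_{F}$ satisfying \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm: norms}.
\end{thm}

\begin{proof}
By Siu's decomposition, the current $\om_{\phi_{K}}-\langle\om_{\phi_{K}}\rangle$ dominates $\sum_{E}\nu(\phi_{K},E)[E]$. By (N3), the two currents have the same mass, so they are equal. Therefore
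\begin{equation}\label{eq: siu}
b(K)=\{\om\}-\sum_{E}\big(\min_{K}a_{E}\big)\{E\}\qquad(K\in\cK).
\end{equation}
So $b$ takes values in the real N\'eron--Severi space, and Theorem~\ref{thm: facets} gives the bound on the facets. Taking $K=B(y,\ee)$ and letting $\ee\to0$, monotone convergence gives
\begin{equation}\label{eq: decomposition}
\{\om\}=\sum_{E}a_{E}(y)\{E\}\qquad(y\in\Int\D).
\end{equation}

We claim that each $a_{E}\not\equiv0$ vanishes on a facet. Otherwise, for small $\ee>0$ the body $K=\D\cap\{a_{E}\geq\ee\}$ meets every facet of $\D$. Then $b(K)=\{\om\}$ by \eqref{eq: lipschitz}. This contradicts \eqref{eq: siu}, since $\min_{K}a_{E}=\ee$.

Thus $a_{E}=c_{E}\ell_{F(E)}$ for a facet $F(E)$ and a constant $c_{E}>0$. By \eqref{eq: decomposition}, the series $\sum_{F(E)=F}c_{E}\{E\}$ converges absolutely. In finite dimensions, the sum of an absolutely convergent series lies in the convex cone generated by its terms. Indeed, the barycenter of a probability measure carried by a convex set belongs to that set. So this sum is the class of an effective $\R$-divisor $D_{F}$ whose components $E$ satisfy $F(E)=F$. Now \eqref{eq: decomposition} gives (i) on $\Int\D$, and hence on $\D$.

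Let $x\in X$. If $x\in E$, then $\nu(\cdot,x)\geq\nu(\cdot,E)$, so $a_{x}\geq a_{E}\geq0$. By Lemma~\ref{lem: lelong}, $a_{x}$ vanishes at some $y\in\D$. This point lies on every facet $F$ with $x\in\Supp D_{F}$, which proves (ii).
\end{proof}

\subsection{From divisors to flats}
Now let $\D$ be a polytope, and let the divisors $D_{F}$ satisfy (i) and (ii). The following construction extends those of \cite{DM26} and \cite{Reb26}. A pluriharmonic map takes the place of the finite map to a toric variety.

For $y\in\D$, put $D_{y}=\sum_{F}\ell_{F}(y)D_{F}$. By (i), there is a unique $\psi_{y}\in\PSH(X,\om)$ with $\om+dd^{c}\psi_{y}=[D_{y}]$ and $\int_{X}\psi_{y}\,\om^{n}=0$. It depends affinely on $y$. So on $X^{\circ}=X\setminus\bigcup_{F}\Supp D_{F}$ we can write
\[
\psi_{y}=\psi+\langle y,w\rangle,
\]
where $\om+dd^{c}\psi=0$ and $w:X^{\circ}\to\R^{n}$ is pluriharmonic.

By (ii), each point of $X$ lies outside $\Supp D_{y}$ for some vertex $y$ of $\D$. Hence $\psi+h_{\D}\circ w$, which is the maximum of $\psi_{y}$ over the vertices, is bounded. So for every convex function $G$ on $\R^{n}$ with $G-h_{\D}$ bounded, the function
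\[
U_{G}=\psi+G\circ w
\]
extends to a bounded $\om$-psh function on $X$.

A bounded convex function on a polytope agrees in the interior with a continuous convex function on the polytope \cite[Section 10]{Roc70}. So we may take each $f\in\Conv(\D)$ to be continuous. Let $f^{*}$ be its Legendre transform. We define
\[
u_{f}=U_{f^{*}},\qquad\text{so that}\qquad u_{f}=\max_{y\in\D}(\psi_{y}-f(y))\quad\text{on }X^{\circ}.
\]

\begin{lem}\label{lem: energy}
For $f,g\in\Conv(\D)$, we have $I(u_{f})-I(u_{g})=\int_{\D}(g-f)$.
\end{lem}

\begin{proof}
Let $\mu$ be the push-forward by $w$ of the positive measure $n!\bigwedge_{j}\frac{i}{2\pi}\partial w_{j}\wedge\bar\partial w_{j}$ on $X^{\circ}$. Bounded potentials put no mass on $X\setminus X^{\circ}$. So for smooth $G$ as above,
\begin{equation}\label{eq: push}
w_{*}(\om_{U_{G}}^{n})=(\det D^{2}G)\,\mu,
\end{equation}
and this measure has total mass $V_{\om}$.

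Let $G_{\ee}$ be a standard mollification of $h_{\D}$, and let $\kappa_{\ee}=\det D^{2}G_{\ee}$. Then $\kappa_{\ee}\geq0$, $\int\kappa_{\ee}=|\D|=1$ and $\kappa_{\ee}=\ee^{-n}\kappa_{1}(\cdot/\ee)$. Applying \eqref{eq: push} to the translates of $G_{\ee}$ gives
\[
\int\kappa_{\ee}(\xi-a)\,d\mu(\xi)=V_{\om}\qquad\text{for all }a\in\R^{n}.
\]
For $\ee=1$, this bounds the $\mu$-measure of unit balls uniformly. Integrating against a test function of $a$ and letting $\ee\to0$, we find that $\mu$ is $V_{\om}$ times Lebesgue measure.

For smooth $G$ and $G'$, we therefore have
\[
I(U_{G'})-I(U_{G})=\int_{0}^{1}\int_{\R^{n}}(G'-G)\det D^{2}((1-s)G+sG')\,d\xi\,ds=\int_{\D}(G^{*}-G'^{*}).
\]
The last equality is the usual formula for the real Monge--Amp\`ere energy \cite[Section 2]{BB13}. The functions $f^{*}$ and $g^{*}$ are Lipschitz, so their mollifications converge uniformly, and the lemma follows.
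\end{proof}

\begin{thm}\label{thm: potentials}
For $f,g\in\Conv(\D)$ and $p\geq1$, we have $d_{p}(u_{f},u_{g})=\|f-g\|_{p}$.
\end{thm}

\begin{proof}
Let $f_{t}=(1-t)f+tg$. Since $f_{t}^{*}(\xi)$ is jointly convex in $(t,\xi)$, the path $u_{f_{t}}$ is a subgeodesic from $u_{f}$ to $u_{g}$. It lies below the weak geodesic, and it has the same energy by Lemma~\ref{lem: energy}. So it is the weak geodesic. In particular, $P(u_{f},u_{g})\leq u_{f_{t}}$ for all $t$. By the minimax theorem, on $X^{\circ}$ we have
\[
P(u_{f},u_{g})\leq\min_{t\in[0,1]}\max_{y\in\D}(\psi_{y}-f_{t}(y))=u_{\max(f,g)}.
\]
The reverse inequality is clear.

Now \eqref{eq: d1} and Lemma~\ref{lem: energy} give $d_{1}(u_{f},u_{g})=\|f-g\|_{1}$. Since $u_{f}+c=u_{f-c}$, we get $d_{1}(u_{f}+c,u_{g})=\|f-g-c\|_{1}$ for every $c$. By \eqref{eq: spectral} with $p=1$, the measure $\sigma_{u_{f},u_{g}}$ is the law of $f-g$. Then \eqref{eq: spectral} gives the result for all $p$.
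\end{proof}

\begin{thm}\label{thm: sufficiency}
The norms $\chi_{f}=\chi[\{u_{tf}\}_{t}]$ satisfy $d_{p}(\chi_{f},\chi_{g})=\|f-g\|_{p}$ for all $p\geq1$.
\end{thm}

\begin{proof}
Fix $\delta>0$. We claim that there is a family $u'$ as in (N4) such that
\begin{equation}\label{eq: approx}
|u_{tf}-u'_{t}|\leq\delta t+C.
\end{equation}
The function $f$ is a uniform limit of convex envelopes of finite data $(y_{j},a_{j})$, where $a_{j}\in\Q$ and the points $y_{j}\in\D$ include the vertices. Also $|u_{tf}-u_{tg}|\leq t\sup|f-g|$. So we may assume that $f$ is such an envelope, in which case
\[
u_{tf}=\max_{j}(\psi_{y_{j}}-ta_{j}).
\]

For small $\ee>0$, choose $\Q$-divisors $D'_{j}$ with $(1-2\ee)D_{y_{j}}\leq D'_{j}\leq D_{y_{j}}$, so close to $(1-\ee)D_{y_{j}}$ that $L-D'_{j}$ is ample. This is possible by (i). Choose $k$ such that every $ka_{j}$ is an integer and every $k(L-D'_{j})$ is a globally generated line bundle. Let $\psi'_{j}$ be the maximum of $k^{-1}\log|s|_{h^{k}}^{2}$ over a basis of the sections of $kL$ that vanish along $kD'_{j}$. Then
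\[
\psi_{y_{j}}-C\leq\psi'_{j}\leq(1-2\ee)\psi_{y_{j}}+C.
\]
By (ii), all these sections together have no common zero. So $u'_{t}=\max_{j}(\psi'_{j}-ta_{j})$ is of the form in (N4). It satisfies $|u'_{t}-u_{tf}|\leq4\ee t\max_{j}|a_{j}|+C$, which proves \eqref{eq: approx}.

Choose $v'$ in the same way for $g$. By (N4) and (N1),
\[
d_{p}(\chi[u'],\chi[v'])=\lim_{t\to\infty}\frac{d_{p}(u'_{t},v'_{t})}{t}.
\]
The left side is within $2\delta$ of $d_{p}(\chi_{f},\chi_{g})$. By Theorem~\ref{thm: potentials}, the right side is within $2\delta$ of $\|f-g\|_{p}$. We let $\delta\to0$.
\end{proof}

Theorems~\ref{thm: necessity}, \ref{thm: potentials} and \ref{thm: sufficiency} prove Theorem~\ref{thm: norms}.

\subsection{Okounkov bodies}

\begin{proof}[Proof of Corollary~\ref{cor: okounkov}]
On $\PP^{3}$, take the flag made of a smooth quadric $Y$, a line on $Y$, and a point of the line. The restriction maps
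\[
H^{0}(\PP^{3},\mathcal{O}(k))\to H^{0}(\PP^{1}\times\PP^{1},\mathcal{O}(k,k))
\]
are surjective. So the valuation vectors of the forms of degree $k$ are the integer triples $(a,a',a'')$ with $a\geq0$ and $0\leq a',a''\leq k-2a$. The Okounkov body is the square pyramid
\[
\{y:\ y_{1}\geq0,\ 0\leq y_{2},y_{3}\leq1-2y_{1}\}.
\]
It has five facets, whereas $n+h^{1,1}=4$.

Next let $X$ be the blow-up of $\PP^{2}$ at a point $o$, with exceptional curve $E$ and line class $H$, and let $L=3H-E$. In this example we use ordinary intersection numbers. Let $Y\equiv3H-2E$ be the strict transform of an irreducible cubic with a node at $o$. This is a smooth curve that meets $E$ transversally at two points. Let $x$ be one of them.

The class $L-tY=(3-3t)H+(2t-1)E$ is nef for $0\leq t\leq\frac12$. For $\frac12\leq t\leq1$, its Zariski decomposition has positive part $P_{t}=(3-3t)H$ and negative part $N_{t}=(2t-1)E$. For $t>1$ it is not pseudoeffective. By \cite[Theorem 6.4]{LM09}, the slice of the Okounkov body of the flag $Y\ni x$ over $t\in[0,1]$ is the interval that starts at $\operatorname{ord}_{x}(N_{t}|_{Y})$ and has length $P_{t}\cdot Y$. This is $[0,7-5t]$ for $t\leq\frac12$, and $[2t-1,8-7t]$ for $t\geq\frac12$. So the body is the pentagon with vertices
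\[
(0,0),\quad(\tfrac12,0),\quad(1,1),\quad(\tfrac12,\tfrac92),\quad(0,7),
\]
and again $n+h^{1,1}=4$. In both examples, Theorems~\ref{thm: main} and \ref{thm: norms} rule out a flat.

Finally, suppose that $\rho(X)=1$. If $\cN(L)$ contains a $\D$-flat, then $\D$ has at most $n+1$ facets, so it is a simplex. Conversely, let $\D$ be a simplex, and take the $\ell_{F}$ to be its barycentric coordinates. Choose $k$ such that $kL$ is very ample, and let the $kD_{F}$ be $n+1$ general members of $|kL|$. Then (i) and (ii) hold. This last case is essentially the one constructed in \cite{Reb26}.
\end{proof}

\end{document}
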